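\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Gr}{\mathrm{Gr}(d,n)}
\newcommand{\wGr}{\mathrm{wGr}(d,n)}
\newcommand{\Tw}{T_{\mathrm w}}
\newcommand{\Rw}{R_{\mathrm w}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\mathrm{div}}
\newcommand{\tS}{\tilde S}
\newcommand{\wS}{\mathrm{w}\tilde S}
\newcommand{\tc}{\tilde c}
\newcommand{\wc}{\mathrm{w}\tilde c}
\newcommand{\wu}{\mathrm{w}u}
\newcommand{\wy}{y^{\mathrm w}}

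\begin{document}

\title[A short proof for weighted Schubert classes]{A short proof of the product formula and positivity for weighted Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Abe and Matsumura which computes the equivariant Schubert structure constants of a weighted Grassmannian and shows that they are positive for non-decreasing weights. We split each equivariant parameter into a weighted parameter and a multiple of the divisor class, and then solve the ordinary Pieri rule for the divisor class. The resulting identity has visibly positive coefficients. The basis theorem, the product formula and the positivity each follow from it in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{weighted Grassmannian} $\wGr$ of Grojnowski and Corti--Reid \cite{CR} is the quotient of the punctured affine cone over the Grassmannian $\Gr$ by a weighted action of $\C^\times$. Abe--Matsumura \cite{AM1} constructed a Schubert basis of its equivariant cohomology and expressed the structure constants through those of $\Gr$, which are given by the puzzle rule of Knutson--Tao \cite{KT}. They also proved a weighted version of Graham's positivity \cite{Gra}. Azam--Nazir--Qureshi \cite{ANQ} went on to study weighted flag orbifolds, Brahma \cite{Bra} treated integral coefficients for divisive weights, and Graham--Larson \cite{GL} strengthened the positivity and extended it to all weighted flag varieties. Our goal is to derive the theorem of Abe--Matsumura, together with the basis theorem needed to state it, from a single identity.

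We now describe the statements. \emph{Cohomology always means singular cohomology with rational coefficients.} Let $X$ be the punctured cone. The torus $K=T\times\C^\times$, where $T=(\C^\times)^n$, acts on $X$. Weights $w_1,\dots,w_n\geq0$ and $a\geq1$ determine a one-dimensional subtorus $D\subset K$, and $\Tw=K/D$ acts on $\wGr=X/D$. Section \ref{sec:basics} fixes this notation and lists the facts about $\Gr$ that we quote. In Section \ref{sec:classes}, we prove the comparison by which the weighted Schubert classes $\wS_\lambda$ are defined.

\medskip
\noindent\textbf{Proposition A} (Proposition \ref{prop:iso}). Pullback identifies both $H_T^*(\Gr)$ and $H_{\Tw}^*(\wGr)$ with $H_K^*(X)$.
\medskip

Thus we have one ring and one family of classes, and only the ring of scalars depends on the weights. Let $\sigma$ be the class of the Schubert divisor. Let $w_\lambda>0$ be the weight of the Pl\"ucker coordinate indexed by $\lambda$, and let $\id$ be the minimal index. The simple roots $u_i$ and the weighted parameters $\wu_i\in H^2(B\Tw)$ are related by
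\begin{equation}\label{eq:intro}
u_i=\wu_i+\frac{w_{i+1}-w_i}{w_\id}\,\sigma .
\end{equation}
The ordinary Pieri rule has the form $\sigma\tS_\lambda=b_\lambda\tS_\lambda+\sum_{\lambda'\to\lambda}\tS_{\lambda'}$, where $b_\lambda$ is a sum of $u_i$'s. In Section \ref{sec:pieri}, we substitute \eqref{eq:intro} into $b_\lambda$ and collect the terms containing $\sigma$.

\medskip
\noindent\textbf{Proposition B} (Propositions \ref{prop:pieri}, \ref{prop:basis}). Let $\bar b_\lambda$ be obtained from $b_\lambda$ by replacing each $u_i$ with $\wu_i$. Then
\[
\sigma\,\wS_\lambda=\frac{w_\id}{w_\lambda}\Big(\bar b_\lambda\,\wS_\lambda+\sum_{\lambda'\to\lambda}\wS_{\lambda'}\Big).
\]
Consequently the classes $\wS_\lambda$ form a basis of $H^*_{\Tw}(\wGr)$ over $H^*(B\Tw)$.
\medskip

The point is that multiplication by $\sigma$ preserves both the span of the $\wS_\lambda$ and their positive cone. The first property gives the basis and the second gives the positivity. In Section \ref{sec:constants}, we obtain the main theorem of \cite{AM1}. In its statement, $\wc_{\lambda\mu}^\nu$ is the coefficient of $\wS_\nu$ in $\wS_\lambda\wS_\mu$. The remaining symbols are given explicitly in \eqref{eq:LR}, \eqref{eq:K} and \eqref{eq:uI}.

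\medskip
\noindent\textbf{Theorem C} (Abe--Matsumura; Theorems \ref{thm:formula}, \ref{thm:positive}). For all $\lambda,\mu,\nu$,
\[
\wc_{\lambda\mu}^\nu=\sum_{\nu\geq\eta\geq\lambda,\mu}\ \sum_I\sum_{r=0}^{|I|}c(\lambda,\mu,\eta;I)\,K_{1^r\eta}^\nu\,\wu_I^{(r)} .
\]
If $w_1\leq\dots\leq w_n$, then $\wc_{\lambda\mu}^\nu\in\Q_{\geq0}[\wu_1,\dots,\wu_{n-1}]$.
\medskip

The earlier proofs construct the basis geometrically before any product is computed. In \cite{AM1}, this part involves a decomposition into quotients of cells, Borel--Moore homology, rational Poincar\'e duality, GKM descriptions, and the triangularity of the restrictions to fixed points. Positivity is then read off from the product formula, after an induction on length for the diagonal term of the Pieri rule. In \cite{GL}, the basis comes from an orbifold paving and equivariant Poincar\'e duality. Positivity is proved there in terms of weighted roots at varying fixed points, and the statement above follows by comparing the roots at different points. Our proof needs none of these steps. Like both earlier proofs, it takes as given the Schubert calculus of the ordinary Grassmannian, which supplies the numbers $c(\lambda,\mu,\eta;I)\geq0$ in the statement. We quote no result about weighted Grassmannians.

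Several ideas are borrowed. The relation \eqref{eq:intro} and its use in the product formula are due to Abe--Matsumura \cite[Section 5]{AM1}. The identity in Proposition B is a form of their weighted Pieri rule \cite[Proposition 5.2]{AM1}; see also \cite[Section 4]{GL}. Our derivation of it is the equivariant version of a computation with twisted Schur polynomials in \cite[Section 5]{AM2}, where a dimension count like ours also appears. For Proposition A we shorten the argument of \cite[Section 2.1]{GL}, which first divides by a finite subgroup. What we add is the observation that the Pieri rule can be proved first, in a manifestly positive form, and that it then replaces all the steps listed in the previous paragraph.

We end Section \ref{sec:constants} with the non-equivariant structure constants and an example.

\section{Weighted Grassmannians and Ordinary Schubert Calculus}\label{sec:basics}

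In this section, we set up the notation and state the facts about $\Gr$ that we use. Fix $0<d<n$. The letters $\lambda,\mu,\nu,\eta$ denote $d$-element subsets of $\{1,\dots,n\}$, written as $\lambda=\{\lambda_1<\dots<\lambda_d\}$. We write $\lambda\geq\mu$ if $\lambda_k\leq\mu_k$ for every $k$. The minimal subset is $\id=\{n-d+1,\dots,n\}$, and the length of $\lambda$ is $l(\lambda)=\sum_k(n-d+k-\lambda_k)$. The notation $\lambda'\to\lambda$ means that $\lambda'\geq\lambda$ and $l(\lambda')=l(\lambda)+1$. The only subset of length one is called $\di$.

\subsection{The weighted Grassmannian}
Let $X\subset\bigwedge^d\C^n$ be the manifold of non-zero decomposable vectors, with Pl\"ucker coordinates $x_\lambda$. An element $(t_1,\dots,t_n,s)$ of $K=T\times\C^\times$ multiplies $x_\lambda$ by $s\prod_{i\in\lambda}t_i$.

\begin{definition}[\cite{CR}]
Given integers $w_1,\dots,w_n\geq0$ and $a\geq1$, put
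\[
D=\{(t^{w_1},\dots,t^{w_n},t^a)\mid t\in\C^\times\},\qquad \Tw=K/D,\qquad \wGr=X/D .
\]
\end{definition}

The element of $D$ with parameter $t$ multiplies $x_\lambda$ by $t^{w_\lambda}$, where $w_\lambda=a+\sum_{i\in\lambda}w_i>0$. The choice $w_1=\dots=w_n=0$, $a=1$ gives $\Gr$ with its $T$-action.

We identify characters with their first Chern classes. Then $H^*(BK)=\Q[y_1,\dots,y_n,z]$, where the variables are the coordinate characters of $K$, and $H^*(BT)=\Q[y_1,\dots,y_n]$. Let $w$ be the linear functional on $H^2(BK)$ with $w(y_i)=w_i$ and $w(z)=a$. A character is trivial on $D$ exactly when $w$ vanishes on it. Hence
\[
\Rw:=H^*(B\Tw)=\mathrm{Sym}(\ker w)\subset H^*(BK)
\]
is also a polynomial ring on $n$ generators of degree two. We put $y_\lambda=\sum_{i\in\lambda}y_i$ and $u_i=y_{i+1}-y_i$. For a pair $\alpha=(i,j)$ with $i>j$, we put $u_\alpha=y_i-y_j=u_j+\dots+u_{i-1}$.

\subsection{The ordinary Grassmannian}
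The Schubert variety
\[
\Omega_\lambda=\{V\in\Gr\mid \dim(V\cap\langle e_1,\dots,e_{\lambda_k}\rangle)\geq k\text{ for all }k\}
\]
has a class $\tS_\lambda\in H_T^{2l(\lambda)}(\Gr)$. In particular, $\Omega_\di$ is the divisor of zeros of $x_\id$. We use the following three facts from \cite{KT}; the positivity in the third was first proved in \cite{Gra}.

First, the classes $\tS_\lambda$ form a basis of $H_T^*(\Gr)$ over $\Q[y_1,\dots,y_n]$. Second, they satisfy the Pieri rule
\begin{equation}\label{eq:pieri}
\tS_\di\tS_\lambda=b_\lambda\tS_\lambda+\sum_{\lambda'\to\lambda}\tS_{\lambda'},
\qquad\text{where}\quad b_\lambda:=y_\id-y_\lambda=\sum_{k=1}^d\ \sum_{\lambda_k\leq i<n-d+k}u_i .
\end{equation}
Third, their products have the form
\begin{equation}\label{eq:LR}
\tS_\lambda\tS_\mu=\sum_{\eta\geq\lambda,\mu}\tc_{\lambda\mu}^\eta\tS_\eta,\qquad
\tc_{\lambda\mu}^\eta=\sum_Ic(\lambda,\mu,\eta;I)\prod_{\alpha\in I}u_\alpha,\qquad c(\lambda,\mu,\eta;I)\in\Z_{\geq0}.
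\end{equation}
Here $I$ runs over the multisets of $l(\lambda)+l(\mu)-l(\eta)$ pairs $(i,j)$ with $i>j$. We fix any such expansion, for instance the one in which $c(\lambda,\mu,\eta;I)$ counts equivariant puzzles.

\section{Weighted Schubert Classes}\label{sec:classes}

In this section, we place the two cohomology rings on the common space $X$. Let $\pi:X\to\Gr$ and $\pi_\w:X\to\wGr$ be the quotient maps.

\begin{proposition}\label{prop:iso}
The maps $\pi^*:H_T^*(\Gr)\to H_K^*(X)$ and $\pi_\w^*:H_{\Tw}^*(\wGr)\to H_K^*(X)$ are isomorphisms of algebras over $H^*(BT)$ and $\Rw$ respectively.
\end{proposition}

\begin{definition}[\cite{AM1}]
The \emph{weighted Schubert class} of $\lambda$ is $\wS_\lambda=(\pi_\w^*)^{-1}\pi^*(\tS_\lambda)$.
\end{definition}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Both maps are algebra homomorphisms by naturality, and $\pi$ is a special case of $\pi_\w$. Choose a common multiple $N\geq1$ of the $w_\lambda$, and let $F\subset D$ be the finite subgroup given by the parameters $t$ with $t^N=1$. Then $\pi_\w^*$ factors as
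\[
H^*_{K/D}(X/D)\longrightarrow H^*_{K/F}(X/F)\longrightarrow H_K^*(X).
\]

The function $t^N$ identifies $D/F$ with $\C^\times$. On the open subset $\{x_\lambda\neq0\}$ of $X/F$, the function $x_\lambda^{N/w_\lambda}$ is an equivariant map to this group. Hence $X/F\to X/D$ is a principal $D/F$-bundle, and so the first arrow is an isomorphism.

The second arrow comes from a map of Borel fibrations over simply connected bases. On the bases, $H^*(B(K/F))\to H^*(BK)$ is an isomorphism, since the two tori have the same rational characters. On the fibers, the transfer theorem for finite group actions \cite[Chapter III]{Bre} gives $H^*(X/F)\cong H^*(X)^F$. This is all of $H^*(X)$, because $F$ lies in the connected group $K$. The two Serre spectral sequences therefore agree from $E_2$ on, and the second arrow is an isomorphism.
\end{proof}

From now on we identify the three rings and call them $H$. We write $S_\lambda\in H$ for the class corresponding to both $\tS_\lambda$ and $\wS_\lambda$.

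\section{The Pieri Rule and the Schubert Basis}\label{sec:pieri}

In this section, we solve \eqref{eq:pieri} for the divisor class and deduce the basis theorem. Put
\[
\sigma=y_\id+z\in H^2(BK).
\]
The coordinate $x_\id$ is an invariant section of the line bundle $X\times\C$ on whose fiber $K$ acts by the character $\sigma$. Its divisor is $\pi^{-1}(\Omega_\di)$, so $S_\di=\sigma\cdot1$ in $H$.

Since $w(\sigma)=w_\id\neq0$, every $f\in H^2(BK)$ splits as
\begin{equation}\label{eq:split}
f=\bar f+\frac{w(f)}{w_\id}\,\sigma\qquad\text{with}\quad \bar f\in\ker w\subset\Rw .
\end{equation}
We define $\wu_i=\bar u_i$ and $\wu_\alpha=\bar u_\alpha$. The map $f\mapsto\bar f$ is linear with kernel $\Q\sigma$. As $\sigma$ involves $z$ and the $u_i$ do not, the elements $\wu_1,\dots,\wu_{n-1}$ are linearly independent.

\begin{proposition}\label{prop:pieri}
For every $\lambda$, the element $\bar b_\lambda$ is a sum of $\wu_i$'s, and
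\begin{equation}\label{eq:key}
\sigma S_\lambda=\frac{w_\id}{w_\lambda}\Big(\bar b_\lambda S_\lambda+\sum_{\lambda'\to\lambda}S_{\lambda'}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The first claim holds because $b_\lambda$ is a sum of $u_i$'s. The rule \eqref{eq:pieri} says that $(\sigma-b_\lambda)S_\lambda=\sum_{\lambda'\to\lambda}S_{\lambda'}$. Since $w(b_\lambda)=w_\id-w_\lambda$, the splitting \eqref{eq:split} gives $\sigma-b_\lambda=\frac{w_\lambda}{w_\id}\sigma-\bar b_\lambda$, and \eqref{eq:key} follows.
\end{proof}

\begin{proposition}\label{prop:basis}
The classes $S_\lambda$ form a basis of $H$ over $\Rw$.
\end{proposition}

\begin{proof}
By \eqref{eq:key}, their $\Rw$-span is stable under $\sigma$. By \eqref{eq:split}, it is then stable under every $y_i$, so it equals $H$. Thus the free graded $\Rw$-module on generators of degrees $2l(\lambda)$ maps onto $H$. But $H$ is free on generators of the same degrees over $\Q[y_1,\dots,y_n]$, which is isomorphic to $\Rw$ as a graded ring. The two sides therefore have the same finite dimension in each degree, and the surjection is bijective.
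\end{proof}

\section{Structure Constants and Their Positivity}\label{sec:constants}

In this section, we prove Theorem C. By Proposition \ref{prop:basis}, there are unique elements $\wc_{\lambda\mu}^\nu$ and $K_{1^r\eta}^\nu$ of $\Rw$ such that
\[
S_\lambda S_\mu=\sum_\nu\wc_{\lambda\mu}^\nu S_\nu
\qquad\text{and}\qquad
\sigma^rS_\eta=\sum_\nu K_{1^r\eta}^\nu S_\nu .
\]

\subsection{The Product Formula}
Write $m_\lambda=\frac{w_\id}{w_\lambda}\bar b_\lambda$ for the diagonal coefficient in \eqref{eq:key}.

\begin{lemma}
We have $K_{1^r\eta}^\nu=0$ unless $\nu\geq\eta$. If $\nu\geq\eta$ and $l=l(\nu)-l(\eta)$, then
\begin{equation}\label{eq:K}
K_{1^r\eta}^\nu=\sum_{\nu=\nu^0\to\dots\to\nu^l=\eta}\ \frac{w_\id^{\,l}}{w_{\nu^1}\cdots w_{\nu^l}}
\sum_{\substack{j_0,\dots,j_l\geq0\\ j_0+\dots+j_l=r-l}}m_{\nu^0}^{j_0}\cdots m_{\nu^l}^{j_l}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:key} $r$ times. Each step either keeps the current index $\lambda$, with the factor $m_\lambda$, or moves to some $\lambda'\to\lambda$, with the factor $w_\id/w_\lambda$. A sequence of $r$ steps from $\eta$ to $\nu$ is specified by the chain that it follows and by the number $j_q$ of steps that stay at each $\nu^q$.
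\end{proof}

For a multiset $I$ of pairs, \eqref{eq:split} gives the expansion
\begin{equation}\label{eq:uI}
\prod_{\alpha\in I}u_\alpha=\prod_{\alpha\in I}\Big(\wu_\alpha+\frac{w(u_\alpha)}{w_\id}\,\sigma\Big)=\sum_{r=0}^{|I|}\wu_I^{(r)}\sigma^r
\end{equation}
in the polynomial ring $H^*(BK)=\Rw[\sigma]$. The last equality defines $\wu_I^{(r)}\in\Rw$.

\begin{theorem}\label{thm:formula}
For arbitrary weights and all $\lambda,\mu,\nu$,
\[
\wc_{\lambda\mu}^\nu=\sum_{\nu\geq\eta\geq\lambda,\mu}\ \sum_I\sum_{r=0}^{|I|}c(\lambda,\mu,\eta;I)\,K_{1^r\eta}^\nu\,\wu_I^{(r)} .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:LR} and \eqref{eq:uI}, we have $S_\lambda S_\mu=\sum_{\eta\geq\lambda,\mu}\sum_{I,r}c(\lambda,\mu,\eta;I)\,\wu_I^{(r)}\sigma^rS_\eta$. Take the coefficient of $S_\nu$.
\end{proof}

\begin{remark}
In \cite{AM1}, the same quantities are written in the variables $\wy_i=y_i-\frac{w_i}{a}z$ and $\wy_\lambda=\sum_{i\in\lambda}\wy_i$. The linear map $f\mapsto f-\frac{w(f)}{a}z$ fixes $\ker w$ pointwise, sends $y_i$ to $\wy_i$, and kills $z$. Applying it to $\wu_{(i,j)}$ and to $m_\lambda=\sigma-\frac{w_\id}{w_\lambda}(y_\lambda+z)$ yields the expressions used there:
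\[
\wu_{(i,j)}=\wy_i-\wy_j-\frac{w_i-w_j}{w_\id}\,\wy_\id,\qquad m_\lambda=\wy_\id-\frac{w_\id}{w_\lambda}\,\wy_\lambda .
\]
\end{remark}

\subsection{Positivity}
We repeat the spanning argument of Proposition \ref{prop:basis} with a cone in place of the span. The product formula is not needed.

\begin{theorem}\label{thm:positive}
If $w_1\leq\dots\leq w_n$, then every $\wc_{\lambda\mu}^\nu$ lies in $\Q_{\geq0}[\wu_1,\dots,\wu_{n-1}]$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pieri}, the cone $C=\sum_\nu\Q_{\geq0}[\wu_1,\dots,\wu_{n-1}]\,S_\nu$ is stable under multiplication by $\sigma$. Since $w_{i+1}\geq w_i$, it is also stable under multiplication by $u_i=\wu_i+\frac{w_{i+1}-w_i}{w_\id}\sigma$. It contains every $S_\eta$, so by \eqref{eq:LR} it contains $S_\lambda S_\mu$.
\end{proof}

This completes the proof of Theorem C.

\subsection{Ordinary Cohomology}
Let $\w S_\lambda\in H^*(\wGr)$ be the image of $\wS_\lambda$. The non-equivariant results of \cite{AM1} now follow, including the vanishing of the odd cohomology.

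\begin{corollary}
The classes $\w S_\lambda$ form a basis of $H^*(\wGr)$. Their structure constants $\w c_{\lambda\mu}^\nu$ vanish unless $l(\nu)=l(\lambda)+l(\mu)$, in which case
\[
\w c_{\lambda\mu}^\nu=\sum_{\nu\geq\eta\geq\lambda,\mu}\ \sum_{\nu=\nu^0\to\dots\to\nu^l=\eta}
\frac{\tc_{\lambda\mu}^\eta\big|_{u_i=w_{i+1}-w_i}}{w_{\nu^1}\cdots w_{\nu^l}} .
\]
They are non-negative if $w_1\leq\dots\leq w_n$.
\end{corollary}

\begin{proof}
Write $\Tw\cong(\C^\times)^n$ and forget the action one factor at a time. Each step replaces the Borel construction by a $\C^\times$-bundle over it, whose Euler class is the corresponding coordinate character. This character acts injectively on a free module. So the Gysin sequence shows that the new cohomology is the quotient by that character, and it is again free on the images of the $S_\lambda$. After $n$ steps we get $H^*(\wGr)=H/(\ker w)H$, with basis $\{\w S_\lambda\}$.

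In this quotient, put $\tau=\sigma/w_\id$. Then \eqref{eq:split} and \eqref{eq:key} become
\[
u_i=(w_{i+1}-w_i)\,\tau\qquad\text{and}\qquad \tau\cdot\w S_\eta=\frac1{w_\eta}\sum_{\eta'\to\eta}\w S_{\eta'} .
\]
The first equation turns $\tc_{\lambda\mu}^\eta$ into $\tc_{\lambda\mu}^\eta|_{u_i=w_{i+1}-w_i}\,\tau^l$, where $l=l(\lambda)+l(\mu)-l(\eta)$. Inserting this in \eqref{eq:LR} and applying the second equation $l$ times gives the formula. For non-decreasing weights, each of its terms is non-negative by \eqref{eq:LR}.
\end{proof}

\subsection{An Example}
\begin{example}[$\mathrm{wGr}(2,4)$]
We abbreviate $\{i,j\}$ to $ij$, so that $\id=34$. On $\mathrm{Gr}(2,4)$ we have $\tS_{23}\tS_{14}=(y_4-y_1)\tS_{13}$, and $b_{13}=y_4-y_1=u_1+u_2+u_3$. By \eqref{eq:split} and \eqref{eq:key},
\begin{align*}
\wS_{23}\wS_{14}&=\Big(\wu_1+\wu_2+\wu_3+\frac{w_4-w_1}{w_{34}}\,\sigma\Big)\wS_{13}\\
&=\frac{w_{34}}{w_{13}}(\wu_1+\wu_2+\wu_3)\,\wS_{13}+\frac{w_4-w_1}{w_{13}}\,\wS_{12},
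\end{align*}
in agreement with \cite[Section 5]{AM1}. The last coefficient is negative when $w_4<w_1$, so the hypothesis of Theorem \ref{thm:positive} cannot be omitted.
\end{example}

\end{document}
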